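\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\actl}{\rightharpoonup}
\newcommand{\actr}{\leftharpoonup}
\newcommand{\1}{_{(1)}}
\newcommand{\2}{_{(2)}}
\newcommand{\3}{_{(3)}}

\begin{document}

\title{On Radford's formula for weak Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nikshych's formula for the fourth power of the
antipode of a Frobenius weak Hopf algebra over an arbitrary field. The formula
comes from two substitutions in the invariance identity of an integral. The
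group-like property of the elements occurring in it is deduced afterwards.
We also prove directly that a power of the antipode is a trivial automorphism.
\end{abstract}
\maketitle

\section{Introduction}

A theorem of D.~Radford \cite{R} expresses the fourth power of the antipode $S$
of a finite dimensional Hopf algebra $H$ through the distinguished group-like
elements $a\in H$ and $\alpha\in H^*$:
\begin{equation}
\label{Radford}
S^4(h)=a^{-1}(\alpha\actl h\actr\alpha^{-1})a,\qquad h\in H.
\end{equation}
D.~Nikshych \cite[Theorem 5.13]{N} proved \eqref{Radford} for Frobenius weak
Hopf algebras in which $S^2$ is the identity on the minimal weak Hopf
subalgebra $H_{\min}$. He deduced that for every Frobenius weak Hopf algebra
some power of $S^4$ is a trivial automorphism \cite[Corollary 5.15]{N}.
P.~Vecserny\'es \cite[Theorem 6.4]{V} found a version of the formula which
needs no condition on $H_{\min}$. There are also versions for finite tensor
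categories \cite{ENO} and for generalized weak bi-Frobenius algebras \cite{CW}.

For an ordinary Hopf algebra the left integrals form a line, so $a$ and
$\alpha$ are group-like for an obvious reason, and several short proofs of
\eqref{Radford} start from there. In the weak case this reason is absent, and
much of the work in \cite{N} goes into replacing it. That proof classifies
minimal weak Hopf algebras, relates group-like elements to module structures
on the bases, and introduces twisted counital maps and twisted integrals. It
then computes the antipodes of the integrals and compares four compositions of
Fourier transforms. In \cite{V} the elements $a$ and $\alpha$ are first shown
to be group-like on one side, and their properties are then used to find two
expressions for a Nakayama automorphism.

The point of the present paper is that the formula requires no such
preparation. Let $\ell$ and $\lambda$ be dual left integrals. The invariance
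of $\lambda$ is an identity in two variables. Putting $\ell$ for one variable
gives $\lambda(S(h))=\lambda(ha)$, and putting it for the other gives
$S^2\theta(h)=\alpha\actl h$, where $\theta$ is the Nakayama automorphism of
$\lambda$. Vecserny\'es' formula follows in two lines, before anything is known
about $\Delta(a)$, $\Delta(\alpha)$, or the space of integrals. Moreover,
$S^2\theta$ is visibly an algebra automorphism, and this says precisely that
$\alpha$ is invertible and group-like on one side.

The results are thus those of \cite{N} and \cite{V}; our contribution is the
shorter route to them. Its tools have precedents. The Nakayama automorphism
was applied to Radford's formula by H.-J.~Schneider \cite{Sch}, and the
comparison of a Frobenius form with its transform under $S$ is used by
L.~Kadison and A.~Stolin \cite{KS}; see also \cite{DVW}. Substitution of an
integral into an invariance identity occurs in the proof of W.~Ferrer Santos
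and M.~Haim \cite{FH} for bi-Frobenius algebras. L.~Delvaux and A.~Van Daele
\cite{DV} take invariance as an axiom and obtain the formula for quantum
hypergroups. In these works the counit is multiplicative and integrals are
essentially unique. A.~Van Daele and S.~Wang \cite{VW} stress that the
invariance identity is unchanged in the weak setting, and construct modular
elements and modular automorphisms there.

Section $2$ contains the definitions and the elementary identities that we
take from \cite{BNSz}. Formula \eqref{Radford} is proved in Section $3$. In
Section $4$ we deduce the statement on the order of the antipode; this is done
without deforming $H$ and without proving that the conjugations by $a$ and
$\alpha$ commute modulo trivial automorphisms. No result of \cite{N} or
\cite{V} is used in the proofs.

\section{Preliminaries}

All vector spaces are finite dimensional over an arbitrary field $k$. We write
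$\Delta(h)=h\1\otimes h\2$ and $\Ad_g(h)=ghg^{-1}$.

\subsection*{Weak Hopf algebras and their bases}

\begin{definition}[\cite{BNSz}]
A \emph{weak Hopf algebra} is a unital algebra $H$ with a coalgebra structure
$(\Delta,\epsilon)$ and a linear map $S:H\to H$, such that $\Delta$ is
multiplicative and
\begin{gather*}
(\Delta\otimes\id)\Delta(1)=(\Delta(1)\otimes1)(1\otimes\Delta(1))
=(1\otimes\Delta(1))(\Delta(1)\otimes1),\\
\epsilon(fgh)=\epsilon(fg\1)\epsilon(g\2h)=\epsilon(fg\2)\epsilon(g\1h),\\
h\1S(h\2)=\eps_t(h),\qquad S(h\1)h\2=\eps_s(h),\qquad S(h\1)h\2S(h\3)=S(h)
\end{gather*}
for all $f,g,h\in H$. Here $\eps_t(h)=\epsilon(1\1h)1\2$ and
$\eps_s(h)=1\1\epsilon(h1\2)$.
\end{definition}

The counit axiom with $1$ as the middle factor reads
\begin{equation}
\label{counit}
\epsilon(gh)=\epsilon(g\,\eps_t(h))=\epsilon(\eps_s(g)h).
\end{equation}
We use the following basic facts from \cite[Section 2]{BNSz}. The maps $\eps_t$
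and $\eps_s$ are projections onto commuting semisimple unital subalgebras $H_t$
and $H_s$, the \emph{bases} of $H$, and $\Delta(1)\in H_s\otimes H_t$. The
antipode is a bijective anti-homomorphism of algebras and of coalgebras, and it
interchanges the bases. For $h\in H$, $y\in H_s$, and $z\in H_t$,
\begin{gather}
\label{bases}
\Delta(y)=1\1\otimes y1\2,\qquad \Delta(z)=z1\1\otimes1\2,\\
\label{legs}
\eps_s(h\1)\otimes h\2=1\1\otimes h1\2,\qquad
h\1\otimes\eps_t(h\2)=1\1h\otimes1\2,\\
\label{S on bases}
\eps_t(y)=S(y),\qquad 1\1y\otimes1\2=1\1\otimes1\2S(y).
\end{gather}
We put $H_{\min}=H_tH_s$.

Transposing the structure maps makes $H^*$ a weak Hopf algebra with unit
$\epsilon$. Its counital maps are $\phi\mapsto\phi\circ\eps_t$ and
$\phi\mapsto\phi\circ\eps_s$, and its bases are denoted by $H_t^*$ and $H_s^*$.
The formulas $\phi\actl h=h\1\phi(h\2)$ and $h\actr\phi=\phi(h\1)h\2$ make $H$
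an $H^*$-bimodule. Dually, $(h\actl\phi)(g)=\phi(gh)$ and
$(\phi\actr h)(g)=\phi(hg)$. Since $S$ reverses the comultiplication,
\begin{equation}
\label{mirror}
S(\phi\actl S^{-1}(h))=h\actr S^{-1}(\phi).
\end{equation}

\subsection*{Integrals}

An element $\ell\in H$ is a \emph{left integral} if $h\ell=\eps_t(h)\ell$ for
all $h\in H$. Left integrals $\ell\in H$ and $\lambda\in H^*$ form a
\emph{dual pair} if $\ell\actl\lambda=\epsilon$ and $\lambda\actl\ell=1$. This
notion is symmetric in $H$ and $H^*$. A dual pair exists exactly when $H$ is a
Frobenius algebra \cite[3.16, 3.18]{BNSz}, which is not always the case
\cite{IK}.

The next identity is standard; we include its proof.

\begin{lemma}
If $\lambda$ is a left integral in $H^*$, then
\begin{equation}
\label{invariance}
g\1\,\lambda(hg\2)=S(h\1)\,\lambda(h\2g),\qquad g,h\in H.
\end{equation}
\end{lemma}
\begin{proof}
For a left integral $\ell\in H$, equations \eqref{legs} and \eqref{bases} give
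\[
\ell\1\otimes h\ell\2=(S(h\1)\otimes1)\Delta(h\2\ell)
=S(h\1)\eps_t(h\2)\ell\1\otimes\ell\2=S(h)\ell\1\otimes\ell\2 .
\]
In $H^*$ this reads
$\lambda\1\otimes\phi\lambda\2=S(\phi)\lambda\1\otimes\lambda\2$ for all
$\phi\in H^*$. Evaluate both sides on $h\otimes g$.
\end{proof}

\subsection*{Group-like elements}

Let $\Gamma(H)$ be the set of invertible $g\in H$ with
$\Delta(g)=\Delta(1)(g\otimes g)$. Equivalently, $g\in\Gamma(H)$ if and only if
$h\mapsto hg$ is a coalgebra automorphism. (A comultiplicative bijection
preserves the counit, since the counit is unique.) Hence $\Gamma(H)$ is a
group, and it is stable under $S^2$. An element $g\in\Gamma(H)$ is
\emph{group-like} if also $\Delta(g)=(g\otimes g)\Delta(1)$, that is, if
$h\mapsto gh$ is a coalgebra automorphism too.

\begin{lemma}
\label{two sides}
If $g\in\Gamma(H)$ and $\eps_s(g)=1$, then $S(g)=g^{-1}$ and $g$ is group-like.
\end{lemma}
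\begin{proof}
We have $1=S(g\1)g\2=S(g)S(1\1)1\2g=S(g)g$. Therefore the coalgebra
automorphism $h\mapsto S(S^{-1}(h)g^{-1})$ is the left multiplication by $g$.
\end{proof}

\section{The fourth power of the antipode}

Let $H$ be a Frobenius weak Hopf algebra and $(\ell,\lambda)$ any dual pair of
left integrals. The elements appearing in \cite[Theorem 5.13]{N} are
$a=\ell\actr\lambda$ and $\alpha=\lambda\actr\ell$, and we take these formulas
as definitions. Thus
\[
\lambda(h\ell)=\epsilon(h),\qquad \lambda(\ell h)=\alpha(h),\qquad
\lambda(\ell\1)\ell\2=a .
\]

\subsection*{Two substitutions}

Putting first $g=\ell$ and then $h=\ell$ in \eqref{invariance}, we get
\begin{equation}
\label{substitutions}
\ell\1\,\lambda(h\ell\2)=S(h),\qquad
\alpha\actl g=S(\ell\1)\,\lambda(\ell\2g).
\end{equation}
By the first equation, $\lambda(hH)=0$ implies $h=0$. So the bilinear form
$\lambda(gh)$ is non-degenerate, and the rule
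\begin{equation}
\label{Nakayama}
\lambda(gh)=\lambda(\theta(h)g)
\end{equation}
defines an algebra automorphism $\theta$ of $H$, the Nakayama automorphism.

\begin{lemma}
\label{key}
The elements $a$ and $\alpha$ are invertible, and for all $h\in H$
\begin{align}
\label{a}
\lambda(S(h))&=\lambda(ha),\\
\label{alpha}
S^2\theta(h)&=\alpha\actl h.
\end{align}
\end{lemma}
\begin{proof}
Applying $\lambda$ to the first equation of \eqref{substitutions} gives
\eqref{a}. The two equations together give
\[
S^2\theta(h)=S(\ell\1)\,\lambda(\theta(h)\ell\2)
=S(\ell\1)\,\lambda(\ell\2h)=\alpha\actl h.
\]
If $ha=0$, then $\lambda(S(h)H)=\lambda(Hha)=0$ by \eqref{a}, so $h=0$. Hence
$a$ is invertible. By \eqref{alpha}, the right multiplication by $\alpha$ is the
transpose of the bijection $S^2\theta$. Hence $\alpha$ is invertible.
\end{proof}

We can already prove the formula in the general form given in \cite{V}.

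\begin{proposition}
\label{general}
For all $h\in H$ we have
$S^4(aha^{-1})=\alpha\actl h\actr S^{-1}(\alpha)$.
\end{proposition}
\begin{proof}
Put $h'=S^{-1}\theta S\theta(h)$. Using \eqref{Nakayama} and \eqref{a}
alternately, we find for all $g\in H$
\[
\lambda(gah)=\lambda(\theta(h)ga)=\lambda\bigl(S(g)\,S\theta(h)\bigr)
=\lambda\bigl(S(h')S(g)\bigr)=\lambda(gh'a).
\]
So $h'=aha^{-1}$. By \eqref{alpha} and \eqref{mirror},
\[
S^4(h')=\bigl(S\circ S^2\theta\circ S^{-1}\bigr)\bigl(S^2\theta(h)\bigr)
=(\alpha\actl h)\actr S^{-1}(\alpha).\qedhere
\]
\end{proof}

\begin{remark}
This subsection used only the identity \eqref{invariance}, the equation
$\lambda(h\ell)=\epsilon(h)$, and the fact that $S$ is an anti-automorphism of
the algebra and of the coalgebra. The bases and the element $\Delta(1)$ did not
appear in it.
\end{remark}

\subsection*{The elements $a$ and $\alpha$ are group-like}

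The condition on $H_{\min}$ is needed only in the next proposition. The idea of
exploiting it through the regular trace is taken from \cite[Lemma 5.2]{N}.

\begin{proposition}
\label{group-like}
We have $\alpha\in\Gamma(H^*)$ and $a\in\Gamma(H)$. If $S^2=\id$ on $H_{\min}$,
then $\alpha$ and $a$ are group-like, $S(\alpha)=\alpha^{-1}$, and
$S(a)=a^{-1}$.
\end{proposition}
\begin{proof}
By \eqref{alpha}, the map $h\mapsto\alpha\actl h$ is an algebra automorphism.
Applying $\epsilon$ to $\alpha\actl(gh)=(\alpha\actl g)(\alpha\actl h)$ gives
$\alpha(gh)=\epsilon(g\1h\1)\alpha(g\2)\alpha(h\2)$, that is,
$\Delta(\alpha)=\Delta(\epsilon)(\alpha\otimes\alpha)$. So
$\alpha\in\Gamma(H^*)$, and $a\in\Gamma(H)$ by symmetry.

Suppose that $S^2=\id$ on $H_t$, so that $z=\eps_t(S(z))$ for $z\in H_t$ by
\eqref{S on bases}. For $y\in H_s$, the operator
$x\mapsto yx=1\1\epsilon(yx1\2)$ on $H_s$ has trace
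\[
\epsilon(y1\1 1\2)=\epsilon(y1\1S(1\2))=\epsilon(y),
\]
where we used \eqref{counit}. Thus $\epsilon|_{H_s}$ is the trace of the regular
representation, and every automorphism of $H_s$ preserves it. By \eqref{bases},
the map $h\mapsto\alpha\actl h$ restricts to an automorphism of $H_s$. Hence
\begin{equation}
\label{alpha on base}
\alpha(y)=\epsilon(\alpha\actl y)=\epsilon(y),\qquad y\in H_s .
\end{equation}
This gives $\eps_s(\alpha)=\alpha\circ\eps_s=\epsilon\circ\eps_s=\epsilon$, and
Lemma~\ref{two sides} applies to $\alpha$. Finally,
$\eps_t\circ S^2=S^2\circ\eps_t=\eps_t$, so $S^2=\id$ on $H_t^*$ as well, and
the assertions about $a$ follow by symmetry.
\end{proof}

\subsection*{Radford's formula}

\begin{theorem}
\label{main}
Let $H$ be a Frobenius weak Hopf algebra with $S^2=\id$ on $H_{\min}$, and let
$(\ell,\lambda)$ be a dual pair of left integrals. Then $a=\ell\actr\lambda$
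and $\alpha=\lambda\actr\ell$ are group-like, and
\[
S^4(h)=a^{-1}(\alpha\actl h\actr\alpha^{-1})a,\qquad h\in H.
\]
\end{theorem}
\begin{proof}
By Proposition~\ref{group-like}, both elements are group-like, $S^4(a)=a$, and
$S^{-1}(\alpha)=\alpha^{-1}$. So Proposition~\ref{general} reads
$aS^4(h)a^{-1}=\alpha\actl h\actr\alpha^{-1}$.
\end{proof}

\begin{remark}
In \cite{N} the distinguished group-like element attached to $\ell$ is first
introduced as the functional $h\mapsto\epsilon(y)$, where $y\in H_s$ satisfies
$\ell h=\ell y$. This description is easily recovered. By \eqref{alpha},
$\theta$ preserves $H_s$, so $y=\theta^{-1}\eps_s\theta(h)$ lies in $H_s$. By
\eqref{Nakayama} and \eqref{counit},
\[
\lambda(g\ell h)=\epsilon(\theta(h)g)=\epsilon(\theta(y)g)=\lambda(g\ell y),
\qquad g\in H,
\]
so $\ell h=\ell y$. For any $y\in H_s$ with this property,
$\alpha(h)=\alpha(y)=\epsilon(y)$ by \eqref{alpha on base}. The same applies
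to $a$.
\end{remark}

\section{The order of the antipode}

In this section no condition on $H_{\min}$ is imposed. Following \cite{N}, we
call a weak Hopf algebra automorphism \emph{trivial} if it is the conjugation
by $S(y)y^{-1}$ for an invertible $y\in H_s$. Every element $c=S(y)y^{-1}$
belongs to $\Gamma(H)$, because \eqref{S on bases} and \eqref{bases} give
\[
\Delta(1)(c\otimes c)=\Delta(1)(y^{-1}\otimes S(y))(S(y)\otimes y^{-1})
=\Delta(1)(S(y)\otimes y^{-1})=\Delta(c).
\]

\subsection*{Powers of group-like elements}

As in \cite{V}, finiteness will come from the semisimplicity of the unit
representation. The next lemma is dual to \cite[Theorem 2.4]{V}; we prove it
directly. By \eqref{bases},
\begin{equation}
\label{action}
yh=h\1\,\epsilon(yh\2),\qquad hy=h\1\,\epsilon(h\2y),
\qquad y\in H_s,\ h\in H.
\end{equation}
Consequently every right coideal of $H$ (a subspace $W$ with
$\Delta(W)\subseteq W\otimes H$) is an $H_s$-bimodule, and every comodule map
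between right coideals is $H_s$-linear.

\begin{lemma}
\label{semisimple}
The right coideal $H_s$ is a semisimple comodule.
\end{lemma}
\begin{proof}
A right coideal $W\subseteq H_s$ is a two-sided ideal of the semisimple algebra
$H_s$. Hence $H_s=W\oplus W'$, where $W'=\{y\in H_s\mid yW=0\}$. For $y\in W'$
and $w\in W$, equation \eqref{legs} gives
\[
y\1w\otimes y\2=\Delta(y)\bigl(w\1\otimes w\2S(w\3)\bigr)
=\Delta(yw\1)(1\otimes S(w\2))=0.
\]
So $\Delta(y)\in W'\otimes H$, and $W'$ is a coideal complementary to $W$.
\end{proof}

\begin{proposition}
\label{torsion}
For every $g\in\Gamma(H)$ there are $n\geq1$ and an invertible $y\in H_s$ such
that $g^n=S(y)y^{-1}$.
\end{proposition}
\begin{proof}
The right multiplication by $g$ is a coalgebra automorphism, so the spaces
$H_sg^i$ are semisimple right coideals of equal dimension. Right $H$-comodules
are modules over the finite dimensional algebra $H^*$, so these coideals fall
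into finitely many isomorphism classes. Choose a comodule isomorphism
$f_0:H_sg^i\to H_sg^{i+n}$ with $n\geq1$. Then $f(x)=f_0(xg^i)g^{-i}$ is a
comodule isomorphism $H_s\to H_sg^n$.

Write $f(1)=yg^n$ with $y\in H_s$. Since $f$ is $H_s$-linear and onto,
$H_sy=H_s$, so $y$ is invertible. Applying $\epsilon\otimes\id$ to
$\Delta(f(1))=f(1\1)\otimes1\2$ shows that $f(1)\in H_t$. As the right
multiplication by $g^n$ preserves $\epsilon$, we obtain
\[
yg^n=\eps_t(yg^n)=\epsilon(1\1yg^n)1\2=\eps_t(y)=S(y).
\]
It remains to note that $y$ commutes with $S(y)$.
\end{proof}

\subsection*{Powers of the antipode}

\begin{corollary}
\label{order}
If $H$ is a Frobenius weak Hopf algebra, then $S^{4N}$ is a trivial
automorphism for some $N\geq1$.
\end{corollary}
\begin{proof}
By Propositions~\ref{group-like} and \ref{torsion}, $\alpha^n=\zeta\xi$ for some
$n\geq1$, $\zeta\in H_t^*$, and $\xi\in H_s^*$. Put $u=1\1\zeta(1\2)$ and
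$v=\xi(1\1)S^{-1}(1\2)$; both lie in $H_s$. Then
\[
\zeta(h)=\zeta(\eps_t(h))=\epsilon(uh),\qquad
\xi(h)=\xi(\eps_s(h))=\epsilon(hS(v))=\epsilon(hv),
\]
the last step by \eqref{S on bases} and \eqref{counit}. Now \eqref{action} gives
$\alpha^n\actl h=uhv$. Since $\alpha\actl1=1$ by \eqref{alpha}, we have
$u=v^{-1}$. Proposition~\ref{general} and \eqref{mirror} therefore yield
\[
(S^4\circ\Ad_a)^n(h)=\alpha^n\actl h\actr S^{-1}(\alpha^n)
=S(v)v^{-1}\,h\,vS(v)^{-1}.
\]
On the other hand, $(S^4\circ\Ad_a)^n=\Ad_b\circ S^{4n}$, where
\[
b=S^4(a)S^8(a)\cdots S^{4n}(a)\in\Gamma(H).
\]
Hence $S^{4n}=\Ad_g$ with $g=b^{-1}S(v)v^{-1}\in\Gamma(H)$. By
Proposition~\ref{torsion}, some power $c=g^m$, $m\geq1$, has the form
$S(y)y^{-1}$, and $S^{4nm}=\Ad_c$.
\end{proof}

\begin{remark}
The element $c$ above is group-like, because $h\mapsto ch=S^{4nm}(hc)$ is a
coalgebra automorphism.
\end{remark}

\begin{corollary}
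If $H$ is a Frobenius weak Hopf algebra with $H_t=H_s$ or $H_t^*=H_s^*$, then
$S$ has finite order.
\end{corollary}
\begin{proof}
If $H_t=H_s$, then $S(y)=\eps_t(y)=y$ for all $y\in H_s$, so the only trivial
automorphism is the identity. In the second case apply this to $H^*$.
\end{proof}

\end{document}
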